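# A short proof of Roitman's embedding theorem for Lie conformal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roitman's theorem says that a Lie conformal algebra with bounded locality function embeds in an associative conformal algebra with the same bound. We give a one-page proof. We impose the required relations on the ordinary enveloping algebra of the coefficient Lie algebra, and observe that the canonical projection onto the Lie algebra kills them. The proof also gives Roitman's weighted and nilpotent versions. A separate example shows that the nilpotent version is false if the boundedness hypothesis is dropped.

## 1. The theorem

The ground field $k$ has characteristic zero, and $\partial^{(n)}=\partial^n/n!$ for any operator $\partial$. A *conformal algebra* [1] is a $k[D]$-module with bilinear products $a(n)b$, $n\ge0$, such that $a(n)b=0$ for $n\gg0$ and

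$$
(Da)(n)b=-n\,a(n-1)b,\qquad a(n)(Db)=D(a(n)b)+n\,a(n-1)b. \tag{1}
$$

It is *associative* if

$$
(a(m)b)(n)c=\sum_{s=0}^m(-1)^s\binom ms\,a(m-s)\big(b(n+s)c\big). \tag{2}
$$

It is *Lie* if its coefficient algebra (§2.1) is a Lie algebra; the products are then written $a[n]b$. An associative conformal algebra $A$ gives a Lie conformal algebra $A^{(-)}$ with

$$
a[n]b=a(n)b-\sum_{s\ge0}(-1)^{n+s}D^{(s)}\big(b(n+s)a\big). \tag{3}
$$

An *envelope* of a Lie conformal algebra $L$ is an associative conformal algebra $A$ with an injective homomorphism $L\to A^{(-)}$ whose image generates $A$.

Fix a generating set $G$, possibly infinite, and let $\mathbf g=(g_1,\dots,g_l)$ be a nonempty sequence in $G$. A *monomial of type $\mathbf g$* is a product $g_1(n_1)\cdots(n_{l-1})g_l$ with any bracketing. Its *length* is $l$ and its *degree* is $n_1+\dots+n_{l-1}$. The *locality function is bounded by $K$* if all monomials of degree at least $K$ vanish. An algebra is *nilpotent of index $\nu$* if all products of $\nu$ or more elements vanish.

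**Theorem 1.** *Let $L$ be a Lie conformal algebra generated by $G$. For each nonempty finite sequence $\mathbf g$ in $G$, let $d(\mathbf g)\ge0$ be an integer. Assume that $d(\mathbf g)$ is unchanged when $\mathbf g$ is permuted and does not increase when an element is appended to $\mathbf g$. Suppose that in $L$, for all $\mathbf g$,*

$$
\text{every monomial of type }\mathbf g\text{ and degree at least }d(\mathbf g)\text{ is zero.} \tag{$*$}
$$

*Then $L$ has an envelope, generated by $G$, in which $(*)$ also holds.*

On a first reading, take $d$ constant. The general form needs no extra work and covers three results of Roitman [2].

**Corollary 2.** *Let $L$ be a Lie conformal algebra generated by $G$.*

**(a)** ([2, Theorem 1], the main theorem.) *If the locality function of $L$ is bounded by $K$, then $L$ has an envelope whose locality function with respect to $G$ is bounded by $K$.*

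**(b)** (The main proposition of [2].) *Give each $g\in G$ an integer weight $\operatorname{wt}g\ge0$, and give a monomial the weight $\sum\operatorname{wt}g_i+\sum n_i$. If all monomials of weight at least $r$ vanish in $L$, then $L$ has an envelope with the same property.*

**(c)** (Cf. [2, Theorem 2].) *If $L$ in* (a) *is nilpotent of index $\nu$, the envelope in* (a) *can be chosen nilpotent of index $\nu$. This applies to every finitely generated nilpotent $L$.*

*Proof.* We may assume $K\ge0$, since otherwise $L=0$. For (a), take $d=K$. For (b), take $d(\mathbf g)=\max(0,\,r-\sum\operatorname{wt}g_i)$.

For (c), take $d(\mathbf g)=K$ if $l<\nu$ and $d(\mathbf g)=0$ if $l\ge\nu$. By (1), a product of $\nu$ or more elements of the envelope is a $k[D]$-combination of monomials of length at least $\nu$, so it is zero. Finally, if $G$ is finite, induction on length shows that only finitely many monomials of each length are nonzero. So a finitely generated nilpotent algebra has bounded locality function. ∎

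### Previous work and what is new

Roitman [3] showed that not every Lie conformal algebra has an envelope. The only earlier argument for Corollary 2(a) that I know of is his, in [2]. It constructs:

- two filtrations on $L$;
- a $k[D]$-basis of $L$ modulo a central ideal, adapted to these filtrations;
- a filtered "preconformal" envelope, with auxiliary ideals to handle torsion;
- a normal-form basis for a quotient of that envelope, by a leading-term argument.

Later results treat other classes. Kolesnikov constructed finite faithful representations of finite torsion-free Lie conformal algebras that are solvable [4] or whose solvable radical splits [5]. Kolesnikov and Kozlov [6] found standard bases for envelopes of Kac–Moody conformal algebras. These results do not contain Corollary 2(a), which allows torsion and infinite rank and preserves the bound.

What is new here is the proof in §3. It has the same two outside inputs as [2], namely the coefficient algebra and the classical Poincaré–Birkhoff–Witt (PBW) theorem. It uses none of the four constructions above, and injectivity is read off from a single formula, (7). Imposing locality relations on coefficients is a familiar device [7], and the projection we use is classical [8]. The point is that the projection kills the relations.

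Theorem 2 of [2] is worded for all nilpotent algebras, with no boundedness hypothesis. In §4, which is not needed for the proof, we show that this wording is false. This is why Corollary 2(c) keeps the hypothesis.

## 2. Standard facts

Nothing in this section involves the hypothesis $(*)$.

### 2.1. The coefficient algebra

We recall the construction from [1, 7]. The coefficient Lie algebra $\mathcal L$ of $L$ is the quotient of $L\otimes k[t^{\pm1}]$ by the span of all $Da\otimes f+a\otimes\partial f$, where $\partial=d/dt$. Its bracket is

$$
[a\otimes f,\;b\otimes h]=\sum_{n\ge0}a[n]b\otimes(\partial^{(n)}f)\,h. \tag{4}
$$

Put $a_m=a\otimes t^m\in\mathcal L$ and $a(z)=\sum_{m\in\mathbb Z}a_mz^{-m-1}$. Then

$$
(Da)(z)=\partial_za(z),\qquad (a[n]b)(z)=\operatorname{Res}_w\,(w-z)^n[a(w),b(z)], \tag{5}
$$

where $\operatorname{Res}_w$ is the coefficient of $w^{-1}$.

The map $a\mapsto a(z)$ is injective, even if $L$ has torsion. Indeed, the rules $a_m\mapsto0$ and $a_{-m-1}\mapsto D^{(m)}a$, for $m\ge0$, respect the defining relations. They give a linear map $\mathcal L\to L$ sending $a_{-1}$ to $a$.

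### 2.2. Local series

Let $B$ be an associative algebra. On $B[[z^{\pm1}]]$ put

$$
D=\partial_z,\qquad (u(n)v)(z)=\operatorname{Res}_w\,(w-z)^nu(w)v(z).
$$

These operations satisfy (1), by the Leibniz rule and $\operatorname{Res}_w\partial_w=0$. An ordered pair $(u,v)$ is *local* if $(w-z)^Nu(w)v(z)=0$ for some $N$. Locality is preserved by linear combinations. It is also preserved by derivatives, as one sees by differentiating $(w-z)^{N+1}u(w)v(z)=0$.

**Lemma 3** (see [1]). *Let $A\subset B[[z^{\pm1}]]$ be a subspace closed under $D$ and all products, in which every pair is local. Then $A$ is an associative conformal algebra, and in $A^{(-)}$*

$$
(u[n]v)(z)=\operatorname{Res}_w\,(w-z)^n[u(w),v(z)].
$$

*Proof.* Locality gives $u(n)v=0$ for $n\gg0$. Both sides of (2) equal $\operatorname{Res}_x\operatorname{Res}_w(x-w)^m(w-z)^na(x)b(w)c(z)$, because $x-w=(x-z)-(w-z)$.

By (3), it remains to show that

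$$
\operatorname{Res}_w\,(w-z)^nv(z)u(w)=\sum_{s<N}(-1)^{n+s}\partial_z^{(s)}\big(v(n+s)u\big)(z),
$$

where $N$ is chosen so that $(x-y)^Nv(x)u(y)=0$. Multiply by an arbitrary Laurent polynomial $\varphi(z)$, take $\operatorname{Res}_z$, and integrate by parts on the right. Each side becomes $\operatorname{Res}_x\operatorname{Res}_y\,\Phi\cdot(y-x)^nv(x)u(y)$, with

$$
\Phi=\varphi(x)\ \text{ on the left},\qquad \Phi=\sum_{s<N}(\partial^{(s)}\varphi)(y)\,(x-y)^s\ \text{ on the right}.
$$

These agree modulo $(x-y)^N$ by Taylor's formula. ∎

### 2.3. The canonical projection

**Lemma 4** (see Solomon [8]). *For every Lie algebra $\mathfrak h$ there is a linear map $p:U(\mathfrak h)\to\mathfrak h$ that is the identity on $\mathfrak h$ and satisfies*

$$
p(x_1\cdots x_l)=\sum_{\sigma\in S_l}c_\sigma\,[x_{\sigma1},[x_{\sigma2},\dots,[x_{\sigma(l-1)},x_{\sigma l}]\dots]] \tag{6}
$$

*for all $l\ge1$ and $x_i\in\mathfrak h$, with constants $c_\sigma\in k$ independent of the $x_i$.*

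*Proof.* By the PBW theorem, symmetrization $S(\mathfrak h)\to U(\mathfrak h)$ is a linear isomorphism. Let $p$ be its inverse followed by the projection onto $S^1(\mathfrak h)=\mathfrak h$. This construction commutes with homomorphisms of Lie algebras.

Apply it to the free Lie algebra on $X_1,\dots,X_l$. The Lie polynomial $p(X_1\cdots X_l)$ is multilinear, because $p$ commutes with the rescalings $X_i\mapsto\lambda_iX_i$. By the Jacobi identity it is a combination of right-normed commutators, as in (6). Now substitute $X_i\mapsto x_i$. ∎

The values of the $c_\sigma$ will play no role.

## 3. Proof of Theorem 1

Let $U=U(\mathcal L)$. For $\mathbf g=(g_1,\dots,g_l)$, define a linear map $f\mapsto\langle\mathbf g;f\rangle$ from $k[t_1^{\pm1},\dots,t_l^{\pm1}]$ to $U$ by

$$
\langle\mathbf g;\,t_1^{m_1}\cdots t_l^{m_l}\rangle=(g_1)_{m_1}\cdots(g_l)_{m_l}.
$$

Let $\Delta_l$ be the ideal of $k[t_1^{\pm1},\dots,t_l^{\pm1}]$ generated by the differences $t_i-t_j$, with $\Delta_l^0$ the whole ring. Put

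$$
J=\operatorname{span}\big\{\langle\mathbf g;f\rangle:\ l\ge1,\ \mathbf g\in G^l,\ f\in\Delta_l^{d(\mathbf g)}\big\}.
$$

**Step 1: $J$ is an ideal of $U$.** By (5), the elements $g_m$ with $g\in G$ and $m\in\mathbb Z$ generate $\mathcal L$, and hence $U$. If $f\in\Delta_l^{d(\mathbf g)}$, then

$$
\langle\mathbf g;f\rangle\,g_m=\langle(\mathbf g,g);\,f\,t_{l+1}^m\rangle\in J,
$$

because $d(\mathbf g,g)\le d(\mathbf g)$. The same argument applies to multiplication on the left.

**Step 2: $J\cap\mathcal L=0$.** Apply (6), and expand each commutator by (4) from the inside out. With $\partial_i=\partial/\partial t_i$, this gives

$$
\begin{aligned}
p\langle\mathbf g;f\rangle=\sum_{\sigma\in S_l}c_\sigma\sum_{n_1,\dots,n_{l-1}\ge0}
&\;g_{\sigma1}[n_1]\big(\cdots(g_{\sigma(l-1)}[n_{l-1}]\,g_{\sigma l})\cdots\big)\\
&\otimes\big(\partial_{\sigma1}^{(n_1)}\cdots\partial_{\sigma(l-1)}^{(n_{l-1})}f\big)(t,\dots,t),
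\end{aligned}\tag{7}
$$

first for $f=t_1^{m_1}\cdots t_l^{m_l}$ and then for all $f$ by linearity. Let $f\in\Delta_l^{d(\mathbf g)}$, and consider one term of (7).

- If $\sum n_i\ge d(\mathbf g)$, the first tensor factor is zero, by $(*)$ and the symmetry of $d$.
- If $\sum n_i<d(\mathbf g)$, the derivative of $f$ still lies in $\Delta_l$, so the second tensor factor is zero.

Thus $p(J)=0$. Since $p$ is the identity on $\mathcal L$, we get $J\cap\mathcal L=0$.

**Step 3: the envelope.** Let $B=U/J$, and let $\bar a\in B[[z^{\pm1}]]$ be the image of $a(z)$. By Step 2 and §2.1, the map $a\mapsto\bar a$ is injective. Let $A$ be the $k[D]$-span of all monomials in the series $\bar g$, $g\in G$. By (1), $A$ is closed under all products.

We claim that for each monomial $u=\sum u_mz^{-m-1}$ of type $\mathbf g$, length $l$ and degree $e$, there is $P\in\Delta_l^e$ such that

$$
u_m=\langle\mathbf g;\,t_l^mP\rangle+J\qquad\text{for all }m\in\mathbb Z. \tag{8}
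$$

For $l=1$, take $P=1$. Suppose that (8) holds for monomials $u,v$ of types $\mathbf g,\mathbf h$, with polynomials $P(t_1,\dots,t_i)$ and $Q(t_{i+1},\dots,t_l)$. Expanding $(w-z)^n$ gives

$$
\operatorname{Res}_w\operatorname{Res}_z\,w^jz^m(w-z)^nu(w)v(z)
=\big\langle(\mathbf g,\mathbf h);\;t_i^j\,t_l^m\,(t_i-t_l)^nPQ\big\rangle+J \tag{9}
$$

for all $j,m\in\mathbb Z$. The case $j=0$ is (8) for $u(n)v$, so the claim follows by induction.

By (8) and the definition of $J$, property $(*)$ holds in $A$. By (9) with $n=d(\mathbf g,\mathbf h)$, every pair of monomials is local, and hence so is every pair in $A$. Lemma 3 now shows that $A$ is an associative conformal algebra, and that the brackets of $A^{(-)}$ are given by the same formula as in (5).

Consequently, if $\bar a,\bar b\in A$, then $\overline{Da}=D\bar a$ and $\overline{a[n]b}=\bar a[n]\bar b$, and both lie in $A$. Since $G$ generates $L$, the injection $a\mapsto\bar a$ is a homomorphism $L\to A^{(-)}$. ∎

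**Remark.** It matters that we take the quotient before forming series, because this makes compatibility with (3) automatic. The arXiv version of [2], to which this remark refers, instead divides a preconformal algebra of series by the span of its high-weight words, and does not check (3). That quotient needs further relations. For example, let $L$ be abelian and $k[D]$-free on $a,b$, with weights $0$ and $r=1$. The basis given there shows that $a(0)b-b(0)a$ is nonzero in the quotient, whereas (3) requires it to vanish.

## 4. Nilpotency alone is not enough

**Proposition 5.** *There is an infinitely generated Lie conformal algebra, nilpotent of index $5$, that has no envelope.*

*Proof.* Let $V_q=k[y_0,\dots,y_q]/(y_0,\dots,y_q)^4$ and $V=\bigoplus_{q\ge0}V_q$. Let $y_n$ act on $V_q$ by multiplication if $n\le q$, and by zero otherwise. These operators commute, and each vector is killed by all but finitely many of them. So the rule $a[n]v=y_nv$, extended by (1), makes $M=k[D]\otimes V$ a conformal module over the abelian Lie conformal algebra $k[D]a$.

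Let $L=k[D]a\ltimes M$, with $M$ abelian. By induction, a product of $l\ge2$ elements of $L$ lies in $k[D]\otimes(y_0,y_1,\dots)^{l-1}V$. Hence $L$ is nilpotent of index $5$.

Suppose that $L\subset A^{(-)}$. The construction of §2.1, applied to $A$, realizes $A$ as an algebra of pairwise local series over an associative algebra [1, 7], so Lemma 3 applies. Choose an even $N$ with $(x_1-x_2)^Na(x_1)a(x_2)=0$, and put

$$
F=\big((x_1-x_2)(x_1-x_3)(x_2-x_3)\big)^N=\sum_{i,j,m\le2N}F_{ijm}\,x_1^ix_2^jx_3^m .
$$

Let $v\in V$. In each of the eight terms of $[a(x_1),[a(x_2),[a(x_3),v(z)]]]$, two of the factors $a(x_i)$ are adjacent. So $F$ annihilates this commutator.

Since $F(x_1,x_2,x_3)=F(x_1-z,x_2-z,x_3-z)$, taking residues in $x_1,x_2,x_3$ gives

$$
0=\sum F_{ijm}\,a[i]\big(a[j](a[m]v)\big)=\sum F_{ijm}\,y_iy_jy_m\,v .
$$

The polynomial $F$ is nonzero and symmetric, so $\sum F_{ijm}y_iy_jy_m$ is a nonzero cubic form in $y_0,\dots,y_{2N}$. Taking $v=1\in V_{2N}$ gives a contradiction. ∎
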